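\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\def\lie{\pounds}
\def\cP{{\mathcal P}}
\def\cN{{\mathcal N}}
\def\cE{{\mathcal E}}
\def\cJ{{\mathcal J}}
\def\bA{{\mathbb A}}
\def\bF{{\mathbb F}}
\def\sd{{\mathsf d}}
\def\sD{{\mathsf D}}
\def\fa{{\mathfrak a}}
\def\vol{{\rm vol}}

\begin{document}

\begin{center}
{\Large\bfseries
Black Hole Entropy and the Entropy Function\\[1mm]
for General Chern-Simons and\\[2mm] Green-Schwarz Couplings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip
\centerline{\large\textbf{abstract}}
\bigskip

We obtain one closed formula for the entropy of black holes in
higher derivative theories with arbitrary Chern-Simons terms and nested
Green-Schwarz Bianchi identities, and prove the first law for it.
We then extend Sen's entropy function to all these theories, in any
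dimension and for any horizon topology and fluxes. Its critical points
are the extremal near-horizon solutions with given Page charges,
and its critical value is the entropy.
As an application we find exact rotating near-horizon solutions of
seven-dimensional gravity with both gravitational Chern-Simons terms
at finite coupling.

\section{Introduction}

Any microscopic theory of gravity has to account for the quantity $S$ in the
first law of black hole mechanics,
\begin{equation}
\frac{\kappa}{2\pi}\,\delta S=\delta E-\Omega\,\delta J-\cdots ,
\end{equation}
where $\kappa$ is the surface gravity, $E$ the energy, $\Omega$ and $J$ the
angular velocity and momentum, and the dots stand for the work done by
gauge fields. For a covariant Lagrangian $L_0=\mathcal L\,\vol$ in $D$ dimensions,
Wald and Iyer \cite{Wald,IyerWald} showed that $S$ is
\begin{equation}
S_W=-2\pi\int_\Sigma \frac{\delta\mathcal L}{\delta R_{abcd}}\,
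\epsilon_{ab}\epsilon_{cd}\,\vol_\Sigma ,\label{Wald}
\end{equation}
with $\Sigma$ the bifurcation surface and $\epsilon_{ab}$ its binormal.
To use \eqref{Wald} one needs the solution. For extremal black holes
Sen's entropy function \cite{Sen,Rotating} supplies the solution and its entropy
together, as the critical point and the critical value of one function.

Both methods assume an invariant Lagrangian, whereas string theory has
Chern-Simons terms and modified Bianchi identities.
Tachikawa \cite{Tachikawa} extended Wald's argument to such
couplings and evaluated the entropy in several cases.
A formula for general Chern-Simons terms built from the Yang-Mills and Riemann
curvatures was then derived by Bonora et al.\ \cite{Bonora1,Bonora2}, and
covariantly by Azeyanagi et al.\ \cite{ALNR}. Form fields with modified
Bianchi identities have been treated in particular models, notably the
heterotic string at first order in $\alpha'$ \cite{EOP}; see also \cite{MPL}.

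The corresponding extension of the entropy function was posed as a problem
in \cite{Tachikawa}. The difficulty is that a Chern-Simons form does not share the
symmetry of the near-horizon geometry, and is not globally defined if fluxes
thread the horizon. Particular models have been handled by dualizing
fields, reducing on a circle and adding total derivatives
\cite{SahooSen1,SahooSen2,MS,COP,GJ,CDKL,SenReview}, and the charges which
appear in five dimensions are known to be Page charges \cite{HOT,Arsiwalla}.
We know of no construction for a general theory and a general horizon.

In this paper we solve both problems for one class of theories. It consists of
an arbitrary covariant Lagrangian $L_0$, field strengths with Bianchi
identities $dH^\alpha=P^\alpha$, and a Chern-Simons term with characteristic
$(D+1)$-form $P$. Put $\Pi_\alpha=\delta L_0/\delta H^\alpha$ and
$\cP=P+P^\alpha\Pi_\alpha$. Our first result is that the first law holds with
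\begin{equation}
S=S_W+8\pi\sum_{j\ge1} j\int_\Sigma\Gamma_N\,R_N^{2j-2}\,
\frac{\partial\cP}{\partial\tr R^{2j}},\label{main}
\end{equation}
where $\Gamma_N$ and $R_N=d\Gamma_N$ are the connection and the curvature of the
normal bundle of $\Sigma$. Our second and main result is an
entropy function for every theory in the class. We prove that its
critical points are the near-horizon solutions, that the variables
conjugate to its electric fields are conserved charges, and that its
critical value is \eqref{main}. No expansion in the couplings is made.

The construction combines two known tools: transgression from a reference
connection, which has been used as a Lagrangian in \cite{MOTZ}, and the
equivariant extension of $P$. The latter has recently been used to localize
on-shell actions of supersymmetric solutions \cite{CT,BGGPS}.
Here it is used off shell and without supersymmetry.

Section~\ref{formula} derives \eqref{main}, and section~\ref{function}
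constructs the entropy function. Section~\ref{examples} tests it in three and six
dimensions and applies it in seven, where rotating black holes had been
studied only to first order in the coupling \cite{Bonora3}.
Section~\ref{outlook} lists what remains open.

\section{General form of the entropy formula}\label{formula}

The fields are a metric $g$ on an oriented manifold $M$, a connection $A$ on a
bundle with compact structure group, scalars, and globally defined field strengths
$H^\alpha$ of degree $|\alpha|\ge1$. We combine $A$ with the Levi-Civita connection
into $\bA=(A,\Gamma)$, with curvature $\bF=(F,R)$. Wedge products are implicit.
A \emph{polynomial} will mean a polynomial in the $H^\alpha$, the invariants of $F$,
and $t_j=\tr R^{2j}$. We write $\partial_\alpha$ for the left derivative with respect to
$H^\alpha$.

The Lagrangian $L_0$ is any covariant, gauge-invariant $D$-form built from $g$, $\bF$,
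$H^\alpha$, the scalars, and finitely many covariant derivatives.
The Bianchi identities are
\begin{equation}
dH^\alpha=P^\alpha ,\label{bianchi}
\end{equation}
where the polynomial $P^\alpha$ involves $H^\beta$ only for $\beta<\alpha$.
The Chern-Simons term is specified by a polynomial $P$ of degree $D+1$.
We require the polynomial identities
\begin{equation}
\sd P^\alpha=0,\qquad \sd P=0,\qquad\text{where}\quad\sd=P^\beta\partial_\beta .
\label{consistent}
\end{equation}
This is the structure of a free differential algebra \cite{DF}.
It includes the heterotic identity $dH\propto\tr R^2-\tr F^2$ and the
couplings $P\sim H^3+HX_8(R)$ of M-theory.

For a collection of forms $a=(a^\alpha,a_\bF)$ let
\begin{equation}
\partial_a=a^\alpha\partial_\alpha+\langle a_\bF,\partial/\partial\bF\rangle .
\end{equation}
These operators act only on the explicit $H^\alpha$ and $\bF$ of a polynomial, so they
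commute in the graded sense. A variation of the potentials at fixed magnetic
fluxes is a collection $b=(b^\alpha,\delta\bA)$, with $b^\alpha$ of degree $|\alpha|-1$.
It acts by
\begin{equation}
\delta H^\alpha=db^\alpha+\partial_bP^\alpha,\qquad\text{whence}\qquad
\delta X=d\,\partial_bX+\partial_b\,\sd X\label{var}
\end{equation}
for every polynomial $X$. The Chern-Simons term varies by $\partial_bP$ up to an exact
form. A global Lagrangian with this property is given in section~\ref{function}.

We begin with the equations of motion. Treating the $H^\alpha$ as independent forms, write
\begin{equation}
\delta L_0=E^{ab}\delta g_{ab}\vol+\langle\delta A,\cJ\rangle+\delta H^\alpha\,\Pi_\alpha
+\cdots+d\theta ,
\end{equation}
where the dots are the scalar equations, and define
\begin{equation}
\cP=P+P^\alpha\Pi_\alpha,\qquad
\Lambda=(\Lambda_A,\Lambda_\Gamma)=\partial\cP/\partial\bF .
\end{equation}
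Derivatives of $\cP$ are always taken at fixed $\Pi_\alpha$.
Define $\Lambda^{abc}=-\Lambda^{bac}$ by
$\langle X,\Lambda_\Gamma\rangle=X_{ab}\Lambda^{abc}\iota_c\vol$ for any matrix $X$.
Then $\langle\delta\Gamma,\Lambda_\Gamma\rangle=\Lambda^{abc}\nabla_b\delta g_{ac}\vol$,
and the equations of motion are the scalar equations together with
\begin{equation}
(-1)^{|\alpha|}d\Pi_\alpha=-\partial_\alpha\cP,\qquad \cJ=-\Lambda_A,\qquad
E^{ac}=\nabla_b\Lambda^{(a|b|c)}.\label{eom}
\end{equation}
Differentiating \eqref{consistent} with respect to $t_j$ gives
\begin{equation}
\sd\,\frac{\partial X}{\partial t_j}=-\frac{\partial P^\alpha}{\partial t_j}\,\partial_\alpha X
\qquad\text{for } X=P,\ P^\beta .\label{dt}
\end{equation}
With the first equation of \eqref{eom} this implies
\begin{equation}
d\,\frac{\partial\cP}{\partial t_j}=0\label{closed}
\end{equation}
on shell. Hence $\Lambda_\Gamma=\sum_j2jR^{2j-1}\partial\cP/\partial t_j$ is covariantly
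closed, that is, $\nabla_c\Lambda^{abc}=0$.

Next we need the Noether identity. A diffeomorphism $\xi$ combined with a gauge
transformation acts by $\delta_\xi\bA=\iota_\xi\bF+D\mu$, where $\mu=(\mu_A,\mu_\Gamma)$ and
$(\mu_\Gamma)^a{}_b=\nabla_b\xi^a$. When the fields are varied at fixed transformation,
$\delta\mu=\iota_\xi\delta\bA$.
We use the following facts about the covariant Lagrangian $L_0$, from
\cite{IyerWald,IyerWald2} and, for non-trivial bundles, \cite{Prabhu}.
One can choose $\theta$ covariant and such that, off shell,
\begin{equation}
\begin{aligned}
\theta(\delta_\xi\phi)-\iota_\xi L_0&=dQ_\xi-C_\xi,\\
C_\xi&=2\xi_aE^{ab}\iota_b\vol+\langle\mu_A,\cJ\rangle+\iota_\xi H^\alpha\,\Pi_\alpha ,\\
Q_\xi&=\xi^aW_a+X^{ab}\nabla_{[a}\xi_{b]}+\langle\mu_A,\Pi_F\rangle .
\end{aligned}\label{IW}
\end{equation}
Here $\phi$ denotes all fields, $W_a$ and $X^{ab}$ are covariant, and
$\Pi_F=\delta L_0/\delta F$. On the bifurcation surface of a symmetry $\xi$,
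for any perturbation,
\begin{equation}
\delta\int_\Sigma Q_\xi=\frac\kappa{2\pi}\delta S_W+\int_\Sigma\langle\mu_A,\delta\Pi_F\rangle .
\label{IWhor}
\end{equation}

We improve $\theta$ and $Q_\xi$ in the manner of Belinfante, as is done for pure
Chern-Simons terms in \cite{ALNR}:
\begin{equation}
\begin{aligned}
\tilde\theta&=\theta+\delta g_{ac}\Lambda^{abc}\iota_b\vol,\qquad\tilde Q_\xi=Q_\xi-Y_\xi,\\
Y_\xi&=\tfrac12\,\xi_a(\Lambda^{acb}-\Lambda^{abc}-\Lambda^{cba})\,\iota_c\iota_b\vol .
\end{aligned}\label{Y}
\end{equation}
Using \eqref{eom} and $\nabla_c\Lambda^{abc}=0$ one finds
$2\xi_aE^{ab}\iota_b\vol=dY_\xi+(\tilde\theta-\theta)(\delta_\xi\phi)
-\langle\mu_\Gamma,\Lambda_\Gamma\rangle$. Thus on shell
\begin{align}
\delta L_0&=\delta H^\alpha\Pi_\alpha-\langle\delta\bA,\Lambda\rangle+d\tilde\theta,\label{N1}\\
\tilde\theta(\delta_\xi\phi)-\iota_\xi L_0&=d\tilde Q_\xi+\langle\mu,\Lambda\rangle
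-\iota_\xi H^\alpha\,\Pi_\alpha .\label{N2}
\end{align}

Now let $\xi$ be a \emph{symmetry} of a solution. By this we mean that
$\delta_\xi\phi=0$ and that there are forms $\nu^\alpha$ of degree $|\alpha|-2$ such that
$\nu=(\nu^\alpha,\mu)$ obeys
\begin{equation}
D\mu+\iota_\xi\bF=0,\qquad d\nu^\alpha+\iota_\xi H^\alpha=\partial_\nu P^\alpha .\label{sym}
\end{equation}
The second equation says that the potentials are invariant up to a gauge transformation.
Let $\delta\phi$ be any solution of the linearized equations of the form \eqref{var}.
It need not be invariant under $\xi$. We vary \eqref{N2}, and use
$\delta[\tilde\theta(\delta_\xi\phi)]=\lie_\xi\tilde\theta(\delta\phi)$ and \eqref{N1}, to get
\begin{multline}
d(\delta\tilde Q_\xi-\iota_\xi\tilde\theta)=-\langle\mu,\delta\Lambda\rangle
-\langle\delta\bA,\iota_\xi\Lambda\rangle\\
+\iota_\xi H^\alpha\,\delta\Pi_\alpha-(-1)^{|\alpha|}\delta H^\alpha\,\iota_\xi\Pi_\alpha .\label{step}
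\end{multline}
To see that the right hand side is exact, let $\partial_\delta$ and $\partial_\xi$ be the operators
$\partial_a$ for $a=(\delta H^\alpha,\delta\bF)$ and $a=(\iota_\xi H^\alpha,\iota_\xi\bF)$. We have
\begin{align}
d(\nu^\alpha\delta\Pi_\alpha)&=\langle\mu,\delta\Lambda\rangle-\iota_\xi H^\alpha\,\delta\Pi_\alpha
-\partial_\delta\partial_\nu\cP,\label{a}\\
d\big((-1)^{|\alpha|}b^\alpha\iota_\xi\Pi_\alpha\big)&=\langle\delta\bA,\iota_\xi\Lambda\rangle
+(-1)^{|\alpha|}\delta H^\alpha\,\iota_\xi\Pi_\alpha-\partial_b\partial_\xi\cP,\label{b}\\
d(\partial_b\partial_\nu\cP)&=\partial_\delta\partial_\nu\cP+\partial_b\partial_\xi\cP .\label{c}
\end{align}
Equation \eqref{a} follows from \eqref{sym} and the variation of the first equation of
\eqref{eom}. Equation \eqref{b} follows from \eqref{var}, the same field equation, and
$\lie_\xi\Pi_\alpha=0$. For \eqref{c}, apply $\partial_b\partial_\nu$ to the identity
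$\sd X=0$, where $X=P$ or $P^\beta$. With \eqref{var} and \eqref{sym} this gives
\begin{equation}
d(\partial_b\partial_\nu X)=\partial_\delta\partial_\nu X+\partial_b\partial_\xi X
+(\partial_b\partial_\nu P^\alpha)\,\partial_\alpha X ,
\end{equation}
and in $\cP$ the last term is cancelled by the one containing $d\Pi_\alpha$.
Adding \eqref{step}--\eqref{c}, we conclude that the covariant, globally defined form
\begin{equation}
Z_\xi=\delta\tilde Q_\xi-\iota_\xi\tilde\theta+\nu^\alpha\delta\Pi_\alpha
+(-1)^{|\alpha|}b^\alpha\iota_\xi\Pi_\alpha+\partial_b\partial_\nu\cP
\end{equation}
is closed.

It remains to integrate $Z_\xi$ over a compact bifurcation surface $\Sigma$.\footnote{Let
$l$ and $n$ be the outgoing and ingoing future null normals, with $l\cdot n=-1$.
Our conventions are $\epsilon l=l$, $\epsilon n=-n$ and $\Gamma_N=-n\cdot\nabla l$.
The orientation of $M$ is (future, outward, $\Sigma$).
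The form $\Gamma_N$ is globally defined, and rescaling $l$ changes it by an exact form.}
There $\xi=0$ and $\mu_\Gamma=\kappa\epsilon$. By \eqref{sym}, $\epsilon$ is parallel along
$\Sigma$, so the pull-back of $R$ is block diagonal with normal block $R_N\epsilon$. Therefore
\begin{equation}
\langle\epsilon,\partial/\partial R\rangle=R_N\,\cN,\qquad
\cN=\sum_j4j\,R_N^{2j-2}\frac{\partial}{\partial t_j}.\label{N}
\end{equation}
Varying $\Gamma_N=-n\cdot\nabla l=l\cdot\nabla n$ gives
$\delta\Gamma_N=\frac12\tr(\epsilon\,\delta\Gamma)$ up to an exact form. So we may
treat $R_N$ as one more closed variable in \eqref{var}, with
$\partial_bR_N=\frac12\tr(\epsilon\,\delta\Gamma)$, and \eqref{N} remains true under $\partial_b$.
From \eqref{dt},
\begin{equation}
d(\Gamma_N\,\cN X)=R_N\,\cN X+\Gamma_N\,\cN P^\alpha\,\partial_\alpha X
\qquad\text{for }X=P,\ P^\beta .\label{key}
\end{equation}
Thus the part of \eqref{sym} which is proportional to $\kappa$ can be solved explicitly:
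\begin{equation}
\nu^\alpha=\kappa\,\Gamma_N\,\cN P^\alpha+\Phi^\alpha,\qquad
d\Phi^\alpha=\partial_\Phi P^\alpha\quad\text{on }\Sigma ,\label{split}
\end{equation}
where $\Phi=(\Phi^\alpha,\mu_A)$ has no gravitational component.
It is a gauge parameter which leaves the fields on $\Sigma$ invariant,
and it generalizes the electric potential of the horizon.

The terms of $\nu^\alpha\delta\Pi_\alpha+\partial_b\partial_\nu\cP$ which do not contain $\Phi$
are $\kappa$ times
\begin{equation}
\Gamma_N\,\cN P^\alpha\big(\delta\Pi_\alpha+(-1)^{|\alpha|}\partial_b\partial_\alpha\cP\big)
+\partial_b(R_N\,\cN\cP).\label{kappaterms}
\end{equation}
On the other hand \eqref{var}, \eqref{eom} and \eqref{dt} give
\begin{equation}
\delta(\cN\cP)=d(\partial_b\cN\cP)
+\cN P^\alpha\big(\delta\Pi_\alpha+(-1)^{|\alpha|}\partial_b\partial_\alpha\cP\big).
\end{equation}
Multiplying by $\Gamma_N$, integrating by parts and using \eqref{closed},
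we see that the integral of \eqref{kappaterms} is $\delta\int_\Sigma\Gamma_N\,\cN\cP$.
Together with \eqref{IWhor} and Stokes' theorem on a Cauchy surface of the
exterior, this proves the first law
\begin{equation}
\int_\infty Z_\xi=\frac{\kappa}{2\pi}\,\delta S
+\int_\Sigma\big(\langle\mu_A,\delta\Pi_F\rangle+\Phi^\alpha\delta\Pi_\alpha
+\partial_b\partial_\Phi\cP\big),\label{firstlaw}
\end{equation}
with
\begin{equation}
S=S_W+2\pi\int_\Sigma\Gamma_N\,\cN\cP ,\label{S}
\end{equation}
which is \eqref{main}. The last integral in \eqref{firstlaw} is the work term, linear
in the horizon potentials. The left hand side equals $\delta E-\Omega\,\delta J$ \cite{IyerWald}
whenever the fields and $\nu^\alpha,\mu_A$ fall off so that only the Einstein-Hilbert
part of $Z_\xi$ survives at infinity.

Let us verify that $S$ does not depend on how the theory is presented.
By \eqref{closed} it is unchanged when $l$ is rescaled.
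Adding $(dH^\alpha-P^\alpha)V_\alpha$ to $L_0$, with $V_\alpha$ covariant,
changes $S_W$ by $-2\pi\int R_N\,\cN P^\alpha V_\alpha$. By \eqref{dt} it also changes
$\cN\cP$ by $d(\cN P^\alpha V_\alpha)$, and the two changes cancel in \eqref{S}.
Likewise, under $L_0\to L_0-X$ and $P\to P+\sd X$ for a polynomial $X$, $S_W$ changes by
$-2\pi\int R_N\,\cN X$ and $\cN\cP$ by $d\,\cN X$, and these cancel too.

If $P$ contains only $F$ and $R$ and $P^\alpha=0$, \eqref{S} is the formula of
\cite{Bonora1,ALNR}. For $L_0\supset H{*H}/2g^2$ with $dH=\lambda t_1$ its last term is
$(8\pi\lambda/g^2)\int\Gamma_N{*H}$, as found in \cite{Tachikawa}.

\section{General form of the entropy function}\label{function}

Our first task is to write a Lagrangian which is globally defined and which shares the
symmetries of the fields. Fix a reference configuration $(\hat\bA,\hat H^\alpha)$
obeying \eqref{bianchi}, in which $\hat\Gamma$ may be any affine connection.
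Given $g$, $A$ and global forms $B^\alpha$ of degree $|\alpha|-1$, we extend the fields to
$[0,1]\times M$, with coordinate $s$ on the interval, by
\begin{equation}
\begin{gathered}
\bA_s=\hat\bA+s(\bA-\hat\bA),\qquad H^\alpha=H^\alpha_s+ds\,B^\alpha,\\
\frac{\partial H^\alpha_s}{\partial s}=dB^\alpha+\partial_{(B,\,\bA-\hat\bA)}P^\alpha,\qquad
H^\alpha_s\big|_{s=0}=\hat H^\alpha .
\end{gathered}\label{ext}
\end{equation}
The differential equation is the $ds$ component of \eqref{bianchi}, and it is integrated
successively in $\alpha$. The other components of \eqref{bianchi} then hold as well,
because by \eqref{consistent} their failure obeys a homogeneous linear equation in $s$.
The physical field strengths are the values at $s=1$, and the Lagrangian is
\begin{equation}
L=L_0+\int_{[0,1]}P .\label{L}
\end{equation}

We shall use a Poincar\'e lemma. On collections of forms $\chi^\alpha$ of degree
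$|\alpha|-n$ put
\begin{equation}
\sD\chi^\alpha=d\chi^\alpha-(-1)^n\chi^\beta\partial_\beta P^\alpha .
\end{equation}
Then $\sD^2=0$ by \eqref{consistent}.
\emph{If $\sD\chi=0$ on $[0,1]\times N$ and $\chi=\sD\rho_0$ at $s=0$, then $\chi=\sD\rho$
with $\rho=\rho_0$ at $s=0$.}
Indeed, take $\rho$ without $ds$ component and determine it from the $ds$ component of
$\chi=\sD\rho$, which is a linear ordinary differential equation. Then $\chi-\sD\rho$ is
$\sD$-closed and has no $ds$ component, so it obeys a homogeneous linear equation in $s$
and vanishes. The form $\rho$ inherits all symmetries of the data.

Apply this to $\chi^\alpha=\delta H^\alpha-\langle\delta\bA_s,\partial P^\alpha/\partial\bF\rangle$.
It shows that every variation at fixed reference has the form \eqref{var} on
$[0,1]\times M$, with $b=0$ at $s=0$. There $\delta P=d\,\partial_bP$, so the last term of
\eqref{L} varies by $\partial_bP|_{s=1}$ plus an exact form.
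At $s=1$, $b^\alpha$ is $\delta B^\alpha$ plus terms algebraic in $\delta\bA$ and in the $\delta B^\beta$
with $\beta<\alpha$, so it is arbitrary. Hence \eqref{L} yields \eqref{eom}.

We now specialize to near-horizon geometries, which we take to have the usual $AdS_2$
symmetry \cite{Rotating,KLR}. Let $\Sigma$ be any closed oriented $(D-2)$-manifold,
and let a torus $T$ act on $\Sigma$ and on the gauge bundle over it.
Generators which act only on the bundle are allowed. On $M=AdS_2\times\Sigma$ put
\begin{equation}
\begin{gathered}
g=w\,g_2+\gamma_{ij}(dx^i+k^i\alpha)(dx^j+k^j\alpha),\\
g_2=-cr^2dt^2+\frac{dr^2}{cr^2},\qquad\alpha=r\,dt,\qquad u=d\alpha ,
\end{gathered}\label{NH}
\end{equation}
where $k$ is a generator of $T$ and $w,\gamma_{ij}$ are $T$-invariant fields on $\Sigma$.
We keep $c$ as a parameter and set $c=1$ at the end.
A $T$-invariant form $X$ on $\Sigma$ defines the form $X+\alpha\,\iota_kX$ on $M$,
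which we also call $X$. A $T$-invariant connection $A_0$ defines the connection
$A_0+\alpha\mu$, with $\mu$ its momentum map \eqref{sym} for $k$.
Its curvature is $F_0+u\mu$.

Call a field on $M$ \emph{invariant} if it is preserved by $SL(2,\mathbb R)\times T$.
For each point $o$ of $AdS_2$ this group contains a boost which fixes the fibre $\Sigma$
over $o$ pointwise. So each fibre is a bifurcation surface, and \eqref{S} applies to it.
Also, invariant tensors have only components of boost weight zero.
In particular the invariant forms are
\begin{equation}
X=X_0+uX_1,\qquad\text{with}\qquad d=d_\Sigma+u\,\iota_k,\qquad u^2=0 ,\label{cartan}
\end{equation}
and we write $[X]_u=X_1$. This is Cartan's model of equivariant forms, truncated
at first order. If $X$ is an invariant $(D-1)$-form, then $\int_\Sigma[dX]_u=0$.

To obtain an invariant reference, choose on $\Sigma$ a $T$-invariant gauge connection
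$\hat A_0$, a $T$-invariant connection $\hat\Gamma_\Sigma$ on the tangent bundle, and
$T$-invariant forms $\hat H^\alpha_0$ obeying \eqref{bianchi}. These data carry the
magnetic fluxes. Choose also finitely many $T$-invariant solutions $(k_I,\hat\nu_I^\alpha)$ of the
linear equations \eqref{sym} for these data, with $k_I$ generators of $T$.
The \emph{electric fields} $e^I$ are the coefficients in
\begin{equation}
k=e^Ik_I,\qquad\hat H^\alpha=\hat H_0^\alpha+u\,e^I\hat\nu_I^\alpha .\label{ref}
\end{equation}
Lift $\hat A_0$ and $\hat\Gamma_\Sigma$ to $M$ as above, and let $\hat\Gamma$ be the direct sum of
the Levi-Civita connection of $g_2$ and the lift of $\hat\Gamma_\Sigma$.
The $AdS_2$ block drops out of $\hat t_j$ because $u^2=0$. Hence \eqref{bianchi} holds for the
reference: by \eqref{cartan}, its $u$ component is just \eqref{sym}.

The variables, denoted $\varphi$, are $w$, $\gamma_{ij}$, $A_0$, the scalars, and
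$B^\alpha=B_0^\alpha+uB_1^\alpha$, all $T$-invariant on $\Sigma$.
No invariant configuration is missed: given one, integrate \eqref{ext} backwards from
$s=1$ with $B^\alpha=0$ to obtain a reference of the form \eqref{ref}.
The Lagrangian \eqref{L} is now an invariant form, and we define
\begin{equation}
f(e,\varphi)=-\int_\Sigma[L]_u,\qquad
\cE(q;e,\varphi)=2\pi\big(e^Iq_I-f(e,\varphi)\big).\label{E}
\end{equation}
The sign means that the integral of $L$ over $\Sigma$ is $f\,dt\,dr$.
We establish the properties of $\cE$ in three steps.

The first step is the variation of $\varphi$ at fixed $e$. Then $\delta L$ is the
equations of motion paired with $(\delta g,\delta A,b^\alpha)$ and the scalar variations,
plus the exterior derivative of an invariant form, which drops out of $f$.
These variations run over all invariant tensors of their type. The equations of motion are
themselves invariant tensors, and the pairing between invariant tensors is non-degenerate.
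Therefore $\delta f=0$ if and only if all $D$-dimensional equations of motion hold.

The second step is to differentiate $f$ with respect to $e^I$ and $c$ at such a solution.
We use the coframe formed by $dx^i+k^i\alpha$ and an orthonormal coframe of $g_2$.
The components of an invariant tensor are functions on $\Sigma$. The reference connection
differentiates them only along $\Sigma$, in a way which does not involve $e$ or $c$.
These parameters enter only through \eqref{ref}, the term $u\mu$ in each curvature,
the block $c\,u\,\epsilon$ of $\hat R$, and the term $u\,k^i$ in the torsion of $\hat\Gamma$.
It follows that the components of the tensor $K=\Gamma-\hat\Gamma$ do not depend on $c$,
while, with $c$ below denoting the form index,
\begin{equation}
\frac{\partial K_{abc}}{\partial e^I}=\tfrac12(k_{Ia}u_{bc}-k_{Ib}u_{ac}-k_{Ic}u_{ab}).
\label{dK}
\end{equation}

Let a prime denote $\partial/\partial e^I$ or $\partial/\partial c$. In \eqref{ext}, first hold
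$K$ fixed. Then $\bF'=u\mu$ on $[0,1]\times M$, where $\mu$ is the momentum map of $k_I$ in the
first case and $\mu=(0,\epsilon)$ in the second. Accordingly $(H^\alpha)'=u\nu^\alpha$.
The derivative of \eqref{bianchi} says that $\nu=(\nu^\alpha,\mu)$ solves \eqref{sym} on
$[0,1]\times\Sigma$, with $\xi=k_I$ or $\xi=0$ respectively. At $s=0$, $\nu^\alpha$ equals
$\hat\nu_I^\alpha$ or zero respectively. The remaining change $K'$ is a variation of the connection at
fixed reference. By \eqref{var} and \eqref{eom}, its effect through $H^\alpha$ and $P$ is
$\langle K',\Lambda_\Gamma\rangle$ up to an exact invariant form. Altogether
\begin{equation}
-f'=\int_\Sigma\big[L_0'+\langle K',\Lambda_\Gamma\rangle\big]_u
+\int_\Sigma\nu^\alpha\Pi_\alpha+\int_{[0,1]\times\Sigma}\partial_\nu P ,\label{fprime}
\end{equation}
where $L_0'$ is taken at fixed components of $H^\alpha$.

Any other solution $\nu^\alpha$ with the same value at $s=0$ may be used in \eqref{fprime}.
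By the lemma it differs by $\sD\rho^\alpha$, with $\rho=0$ at $s=0$.
This changes the second integral by $-\int_\Sigma\rho^\alpha\partial_\alpha P$, by \eqref{eom}.
It changes the third by the opposite amount, because
$(\sD\rho^\alpha)\partial_\alpha P=d(\rho^\alpha\partial_\alpha P)$.

Consider $\partial/\partial c$. Here $K'=0$, so the covariant derivative of invariant tensors is
unchanged and only the Riemann tensor varies, by $R'=u\epsilon$. Integrating by parts
and comparing with \eqref{Wald}, we find $\int_\Sigma[L_0']_u=S_W/2\pi$.
On $[0,1]\times\Sigma$ the connection is block diagonal. Put $\Gamma_N=\frac12\tr(\epsilon\Gamma_s)$,
which vanishes at $s=0$ and is the normal connection at $s=1$.
The normal block of the curvature is $R_N\epsilon$ plus $\frac12ds\,d\log w$ times the
identity. The latter term squares to zero and drops out of $\tr(\epsilon R^{2j-1})$.
So \eqref{N} and \eqref{key} hold on $[0,1]\times\Sigma$.
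We may therefore take $\nu^\alpha=\Gamma_N\,\cN P^\alpha$, and then
$\partial_\nu P=d(\Gamma_N\,\cN P)$. Equation \eqref{fprime} becomes
\begin{equation}
-2\pi\frac{\partial f}{\partial c}
=S_W+2\pi\int_\Sigma\Gamma_N\,(\cN P^\alpha\,\Pi_\alpha+\cN P)=S .\label{dc}
\end{equation}

Consider next $\partial/\partial e^I$. Comparison of \eqref{dK} with \eqref{Y} gives
$\langle K',\Lambda_\Gamma\rangle=-u\,Y_{k_I}$. To find $L_0'$, associate with any one-form $\fa$ on
$AdS_2$ the variation
\begin{equation}
\delta_\fa g_{ab}=2\fa_{(a}k_{Ib)},\qquad\delta_\fa A=\fa\,\mu_A,\qquad
\delta_\fa H^\alpha=\fa\,\iota_{k_I}H^\alpha .
\end{equation}
For $\fa=\alpha$ this is the variation we need, and for $\fa=d\lambda$ it is the transformation
generated by $\lambda k_I$. We have $\delta_\fa L_0=\fa\,C_{k_I}+d\theta(\delta_\fa\phi)$.
The fibre integral of $C_{k_I}$ vanishes, since $AdS_2$ has no invariant one-form. Thus
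$\int_\Sigma\delta_\fa L_0=d\Theta(\fa)$, where $\Theta(\fa)=\int_\Sigma\theta(\delta_\fa\phi)$.
For the same reason \eqref{IW} gives
\begin{equation}
\Theta(d\lambda)=d\int_\Sigma Q_{\lambda k_I}=d\lambda\int_\Sigma Q_{k_I}.
\end{equation}
Near any point $o$, the radial gauge gives $\alpha=d\lambda+\alpha_o$, where $\alpha_o$ vanishes
at $o$ and is invariant under the boost about $o$. Then $\Theta(\alpha_o)$ is a
boost-invariant covector at $o$, so it vanishes there. Hence
$\Theta(\alpha)=\alpha\int_\Sigma Q_{k_I}$ everywhere, and $\int_\Sigma[L_0']_u=\int_\Sigma Q_{k_I}$.
The equation $\partial\cE/\partial e^I=0$ therefore reads
\begin{equation}
q_I=-\int_\Sigma\big(\tilde Q_{k_I}+\nu_I^\alpha\Pi_\alpha\big)
-\int_{[0,1]\times\Sigma}\partial_{\nu_I}P .\label{charge}
\end{equation}

These are conserved charges of Komar and Page type. To see this, take any
$T$-invariant solution and a $T$-invariant hypersurface $N$ which is an interval times
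$\Sigma$. Pull the reference and $\hat\nu_I$ back from $\Sigma$ to $N$, and extend $\nu_I$ over
$[0,1]\times N$ by the lemma. From \eqref{N2}, \eqref{sym} and \eqref{eom},
\begin{equation}
d\big(\tilde Q_{k_I}+\nu_I^\alpha\Pi_\alpha\big)=-\iota_{k_I}L_0-\partial_{\nu_I}P .
\end{equation}
The first term on the right vanishes on $N$, because $k_I$ is tangent to $N$.
The $(D-1)$-form $\partial_{\nu_I}P$ vanishes at $s=0$, where it is pulled back from $\Sigma$.
It is closed on $[0,1]\times N$, since its derivative is $-\iota_{k_I}P$ and $P$ has
degree $D+1$. By Stokes' theorem \eqref{charge} takes the same value at both ends of $N$.

The third step is a scaling argument, as in \cite{Sen}. The substitution $t\to\lambda t$
multiplies $u$ by $\lambda$. It shows that $f$ is homogeneous of degree one in
$(c,e^I,w,B_1^\alpha)$. At a critical point of $\cE$ the derivatives with respect to $w$ and
$B_1^\alpha$ vanish, so Euler's identity at $c=1$ reads $f=\partial f/\partial c+e^Iq_I$.
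By \eqref{dc}, this says that $\cE=S$.

We have thus arrived at the main result. \emph{For every theory of section~\ref{formula},
the critical points of the function \eqref{E} with respect to $(e,\varphi)$ are exactly
the solutions in the family \eqref{NH}, \eqref{ref} whose charges \eqref{charge} are $q_I$.
The critical value is the entropy \eqref{main}.}

Along any smooth family of such solutions with fixed fluxes it follows that
\begin{equation}
\delta S=2\pi\,e^I\delta q_I .
\end{equation}
In particular $S$ is constant along flat directions at fixed charges, which is the attractor
mechanism. It also follows that a small change of $L_0$, $P^\alpha$ or $P$ under which the solution
persists changes the entropy to first order by $-2\pi\Delta f$,
evaluated on the \emph{uncorrected} solution.

\section{Examples}\label{examples}

\subsection{Circle bundles}

Our examples all involve a circle bundle over $AdS_2\times\mathbb{CP}^m$,
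\begin{equation}
g=w\,g_2+\ell^2g_{FS}+\rho^2\vartheta^2,\qquad\vartheta=\sigma+k\alpha,\qquad
z=d\vartheta=h+ku ,
\end{equation}
with constant $w,\ell,\rho$. Here $\sigma$ is the Hopf connection of $S^{2m+1}$ with fibres of
period $2\pi$, $h=d\sigma$, and $g_{FS}+\sigma^2$ is the unit sphere. Define
\begin{equation}
p=\frac{\rho^2k}{2w},\qquad y=\frac{\rho^2}{\ell^2}.
\end{equation}
Let $P$ be a polynomial in the $t_j$. Take as reference the Levi-Civita connection of the base,
extended trivially along the fibre. In an orthonormal frame
\begin{equation}
\Gamma-\hat\Gamma=\begin{pmatrix}M\vartheta&v\\-v^T&0\end{pmatrix},\qquad
M=(-p\,\epsilon)\oplus(-y\,I),\qquad v=\frac{M\mathsf e}{\rho},
\end{equation}
where $I$ is the complex structure and $\mathsf e$ is the coframe of the base.
The matrix $M$ is parallel.

By the triangle identity for transgression forms, a broken path of invariant connections gives
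the same $f$ as the straight one. We switch on $v$ first. The curvature stays block diagonal, so this
leg contributes nothing. Switching on $M\vartheta$ then gives
\begin{equation}
L_{CS}=\vartheta\,\frac{P(z)-P(0)}{z},\qquad t_j(z)=\tr(\hat R-vv^T+zM)^{2j},\label{circle}
\end{equation}
where $z$ is treated as an independent variable until the division has been made.
Now $\hat Rv=0$ by the Bianchi identity, and $\det(1+Xvv^T)=(1+v^TXv)^{-1}$ for one-forms $v$.
Expanding the logarithm of the determinant, we obtain
\begin{equation}
\begin{aligned}
t_1(z)&=\tr(\hat R+zM)^2+2z\,\omega_1,\\
t_2(z)&=\tr(\hat R+zM)^4+4z^3\omega_3-2z^2\omega_1^2 ,
\end{aligned}\label{t12}
\end{equation}
with $\omega_1=v^TMv=p^2ku-y^2h$ and $\omega_3=v^TM^3v=p^4ku+y^4h$.
The Euler sequence of $\mathbb{CP}^m$ gives
\begin{equation}
\tr(\hat R+zM)^{2j}=2(u-pz)^{2j}+2(-1)^j\big[(m+1)(h-yz)^{2j}-(yz)^{2j}\big].
\end{equation}
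As a check, $t_1$ and $t_2$ vanish for the round sphere, $k=p=u=0$, $y=1$, $z=h$.

\subsection{Three-dimensional gravitational Chern-Simons}

Take $m=0$, $P=\beta t_1$, and Einstein gravity with $AdS$ radius $L$. Equation \eqref{circle}
gives $L_{CS}=-4\beta p(1-kp)\,\vartheta u$, which is the reduced Chern-Simons form of \cite{GIJP}.
Thus
\begin{equation}
\frac{\cE}{2\pi}=kJ+\frac{\rho}{8G_N}\Big(2-kp-\frac{\rho^2k}{pL^2}\Big)-8\pi\beta\,p(1-kp).
\end{equation}
There is a critical point at $kp=1/2$, $\rho=Lp$, $J=(L/4G_N-8\pi\beta)p^2$, where
\begin{equation}
S=\frac{2\pi\rho}{4G_N}-\frac{16\pi^2\beta\rho}{L}
=2\pi\sqrt{\frac J6\Big(\frac{3L}{2G_N}-48\pi\beta\Big)} .
\end{equation}
The first expression is the extremal case of the result of \cite{Tachikawa}. The second
is the Cardy formula with the shifted central charge of \cite{KrausLarsen,SahooSen1}.

\subsection{Coupling of Green-Schwarz type}

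Consider the six-dimensional heterotic theory with $dH=\lambda t_1$ and $|\lambda|=\alpha'/4$.
The uncorrected dyonic black hole of \cite{SahooSen2} has a near-horizon geometry which is locally
$AdS_3\times S^3$, with $\Sigma=S^1\times S^3/\mathbb Z_N$. Its entropy is
$S_0=2\pi\sqrt{|nn'NN'|}$, where $n$ is the momentum along $S^1$, and the fluxes of $\Pi$ and $\hat H$
through $S^3/\mathbb Z_N$ are $n'/2\pi\alpha'$ and $4\pi^2\alpha'N'$.

We apply \eqref{circle} to each factor, with $kp=1/2$ for the first and $m=y=1$ for the second.
The modified Bianchi identity then shifts $H$ by
\begin{equation}
\Delta H=\lambda\Big(-\frac1k\,\vartheta u+4\,\sigma h\Big),\qquad\text{so that}\qquad
\Delta S=2\pi\int_\Sigma[\Delta H\,\Pi]_u .
\end{equation}
With $k=S_0/4\pi n$, the first term contributes $-2\pi\lambda nn'\cdot4\pi/\alpha'S_0$.
The second is closed and has period $16\pi^2\lambda/N$, so it acts as the shift
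$N'\to N'+4\lambda/\alpha'N$. Hence
\begin{equation}
\Delta S=\frac{S_0}{2|NN'|}\,\sgn\lambda\,\big(\sgn NN'-\sgn nn'\big).
\end{equation}
Up to the sign conventions for the charges, these are the two terms of eq.~(3.34) of
\cite{SahooSen2}. The comparison with that equation was left incomplete in \cite{Tachikawa}
because the back-reaction was not known. Here it is not needed, and neither is a dualization.

\subsection{Gravitational Chern-Simons in seven dimensions}

Finally take $D=7$, the Einstein-Hilbert Lagrangian, and
\begin{equation}
P=\beta_1(\tr R^2)^2+\beta_2\tr R^4 .
\end{equation}
We look for horizons $\Sigma=S^5$ with three equal angular momenta, of sum $J$.
The ansatz with $m=2$ is the most general one invariant under the compact group $U(3)$,
so critical points within it are critical points of the full entropy function.

The scalar curvature is $-2/w+24/\ell^2+kp/w-4y/\ell^2$. With
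$\mathcal A=\pi^3\rho\ell^4/16\pi G_N$, the Einstein-Hilbert term gives
\begin{equation}
-f_{EH}=\mathcal A\,(2-kG),\qquad G=p+\frac{12y-2y^2}{p}.
\end{equation}
For the Chern-Simons terms we need the coefficient of $\sigma uh^2$ in \eqref{circle}, and
$\int\sigma h^2=8\pi^3$. Put $\tau=2p^2-6(1-y)^2$. From \eqref{t12} the coefficients are
\begin{equation}
\begin{aligned}
t_1^2:&\quad-8p\tau+k\,\tau\,(10p^2+6+12y-14y^2)+36k,\\
t_2:&\quad-8p^3+k\big(10p^4+4p^2y^2+6(y-1)^3(3y+1)\big)+6k .
\end{aligned}\label{coeff}
\end{equation}

We now change the reference $\hat\Gamma_\Sigma$ to the Levi-Civita connection of the round sphere.
By the triangle identity this subtracts the values of \eqref{coeff} at $p=0$, $y=1$, namely
$36k$ and $6k$, and so only shifts the origin of $J$. It is the right choice for an
asymptotically flat black hole. On a round sphere in flat space the interpolating curvature
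then has vanishing cube and $t_1=0$, so that $\partial_\nu P=0$ and \eqref{charge} is the Komar
angular momentum. We obtain
\begin{equation}
\frac{\cE}{2\pi}=k\,(J+U-\mathcal AG)+2\mathcal A+V ,
\end{equation}
where
\begin{equation}
\begin{aligned}
U&=8\pi^3\beta_1\,\tau\,(10p^2+6+12y-14y^2)\\
&\quad+8\pi^3\beta_2\big(10p^4+4p^2y^2+6(y-1)^3(3y+1)\big),\\
V&=-64\pi^3p\,(\beta_1\tau+\beta_2p^2).
\end{aligned}
\end{equation}
The equations for $\mathcal A$ and $k$ give $k=2/G$ and $\mathcal A=(J+U)/G$. What remains is a
rational function of two variables:
\begin{equation}
S(J)=2\pi\mathop{\rm ext}_{p,\,y}\left[\frac{2(J+U)}{G}+V\right].\label{seven}
\end{equation}
Every critical point at which $p$, $y$, $G$ and $J+U$ are positive is an exact solution of
the seven-dimensional equations, at finite $\beta_1$ and $\beta_2$.

For $\beta_i=0$ the critical point is $p=3\sqrt2$, $y=3$, which is the horizon of the extremal
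Myers-Perry black hole. Near it
$G=6\sqrt2+(\delta p^2-2\,\delta y^2)/3\sqrt2+\cdots$, so it is non-degenerate.
By the implicit function theorem, exact solutions exist for all sufficiently small
$\beta_i/J$, and they are analytic in these ratios.
At the Myers-Perry point the function $\Delta=2U/G+V$ satisfies
\begin{equation}
\begin{gathered}
\Delta=64\sqrt2\,\pi^3(37\beta_2-12\beta_1),\\
\partial_p\Delta=192\pi^3(15\beta_2-2\beta_1),\qquad
\partial_y\Delta=192\sqrt2\,\pi^3(9\beta_2+2\beta_1).
\end{gathered}
\end{equation}
The second order term of $S/2\pi$ is
$p^3\big(\frac12(\partial_p\Delta)^2-\frac14(\partial_y\Delta)^2\big)/J$. Hence
\begin{multline}
S=\frac{\sqrt2\,\pi}{3}J+128\sqrt2\,\pi^4(37\beta_2-12\beta_1)\\
+2^{17}\,3^6\sqrt2\,\pi^7\,\frac{\beta_2(3\beta_2-2\beta_1)}{J}+O(\beta^3/J^2).
\end{multline}

There is a check on this calculation. On the horizon $\Gamma_N=-p\sigma$ and $t_1=\tau h^2$, so the last
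term of \eqref{main} equals $2\pi V$, as it must. For $\beta_1=0$ its value at the Myers-Perry point is
$-6912\sqrt2\,\pi^4\beta_2$. Up to orientation this is the extremal limit $a^2=2r_H^2$ of the value
$3456\,\pi^4\beta_2(a/r_H)^3$ found in \cite{Bonora3}. The full first order correction
at fixed $J$ is $+4736\sqrt2\,\pi^4\beta_2$, so the back-reaction reverses its sign.

\section{Summary and Outlook}\label{outlook}

Chern-Simons terms and Green-Schwarz couplings enter the entropy through the single form
$\cP=P+P^\alpha\Pi_\alpha$, by the formula \eqref{main}. For extremal black holes the same entropy is
the critical value of \eqref{E}. That function is defined by means of one extra dimension,
and it needs neither a circle reduction nor trivial fluxes.
It reproduces the known results in three and six dimensions, and it reduces the
seven-dimensional problem with equal spins to the algebraic problem \eqref{seven}.

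We assumed $\sd P=0$. This excludes couplings whose classical variation has to be cancelled by a
fermion loop, such as the one-loop Green-Schwarz counterterm in ten dimensions.
We have not treated self-dual fields either, nor perturbations which change the magnetic fluxes.

As always with the entropy function, we have constructed near-horizon geometries only.
Whether the seven-dimensional ones extend to asymptotically flat black holes at finite coupling is
open. It would also be worthwhile to apply \eqref{E} to seven-dimensional black holes with
a brane description, so that the Chern-Simons contribution can be compared with a count of states.

\end{document}
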